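\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\TB{\operatorname{TB}}
\def\tb{\operatorname{tb}}
\def\ADO{\operatorname{ADO}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A Note on quantum invariants of strongly quasipositive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} By theorems of Rudolph and Baader, quasipositivity is
invisible to the Alexander polynomial and to Vassiliev invariants of bounded
order. We extend this to strong quasipositivity and to the expansions of the
coloured Jones function at all roots of unity. Given a knot $K$ and a natural
number $n$, we construct a strongly quasipositive knot whose coloured Jones
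polynomials are all congruent to those of $K$ modulo
$(1-q)(1-q^2)\cdots(1-q^n)$, and which has the same ADO invariants and the same
Vassiliev invariants as $K$ up to order $n$. Ribbon knots can be imitated in
the same way by boundaries of complex discs.
\end{abstract}

\maketitle

A Seifert surface is called quasipositive if it can be built from a stack of
parallel discs by attaching embedded bands, each with one positive half twist.
The boundaries of these surfaces are the strongly quasipositive links. They
belong to the larger class of quasipositive links, which by work of L.~Rudolph
(\cite{Ru2}) and of M.~Boileau and S.~Orevkov (\cite{BO}) are exactly the links
cut out of $S^3 \subset \C^2$ by complex curves. N.~Iida and T.~Suzuki recently
characterized strong quasipositivity by the sharpness of Bennequin's inequality
(\cite{IS}); the analogous question for quasipositivity is open
(see~\cite{BZ}). Here we ask how much of these properties can be read off from
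quantum invariants.

Write $J_N(K) \in \Z[q^{\pm 1}]$ for the $N$-th coloured Jones polynomial of a
knot $K$, normalized to be $1$ on the unknot, and $\ADO_r(K)$ for the
Akutsu--Deguchi--Ohtsuki invariant of order $r$. The latter is a Laurent
polynomial, and $\ADO_2$ is the Alexander polynomial. We put
$(q;q)_n=(1-q)(1-q^2)\cdots(1-q^n)$.

\begin{theorem} Let $K$ be an oriented knot and $n$ a natural number. There is
a strongly quasipositive knot $Q$ with the following properties.
\begin{enumerate}
\item $J_N(Q) \equiv J_N(K)$ modulo $(q;q)_n$, for all $N$.
\item $\ADO_r(Q)=\ADO_r(K)$ for $2 \leqslant r \leqslant n$.
\item Every Vassiliev invariant of order at most $n$ takes the same value on
$Q$ and $K$.
\item $Q$ and $K$ have a common Seifert matrix and are topologically
concordant.
\item $Q$ and $K$ have the same Reshetikhin--Turaev invariants for any finite
list of complex ribbon fusion categories given in advance.
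\end{enumerate}
The genus of $Q$ may be any number greater than or equal to that of $K$.
\end{theorem}

\begin{theorem} Let $K$ be a ribbon knot and $n$ a natural number. There is a
knot $Q$ with the properties (1)--(5) which bounds an exact Lagrangian disc, and
also a complex disc, in the $4$-ball.
\end{theorem}

Every product of cyclotomic polynomials divides some $(q;q)_n$. Thus the
coloured Jones function, expanded to any finite order at any finite set of roots
of unity, gives no obstruction to strong quasipositivity, even if all colours
are used at once. The same holds for its values in any finite ring.

Two known results are special cases of theorem~1. Rudolph realized all Seifert
matrices by quasipositive surfaces (\cite{Ru1}). S.~Baader realized the
Vassiliev invariants of bounded order by quasipositive knots (\cite{Ba}), and
left open in his last remark whether strongly quasipositive knots suffice.
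Topological concordance alone was achieved by M.~Borodzik and P.~Feller
(\cite{BF}). Property (5) rests on the fact that twists have finite order in a
semisimple theory, as in J.~Przytycki's work on $t_k$-moves (\cite{Pr}). The
difficulty lies in (1) and (2): when the colours are large compared to the order
of the root of unity, twisting is no longer periodic.

As in \cite{Ru1} and \cite{BF}, we make a surface quasipositive by tying knots
into its bands. What we need is a knot $W$ whose maximal Thurston--Bennequin
number $\TB(W)$ is non-negative, and whose quantum invariants are close to those
of the unknot. We shall find it by means of iterated twisted doubles. To first
order at a root of unity, the invariants of such a knot depend \emph{linearly}
on all the twisting parameters together, so that they can be killed by a linear
relation. The signs in this relation are absorbed by the clasps, at a bounded
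cost in $\TB$.

\medskip

Let $v^2=q$ and $\Lambda=\Z[v^{\pm 1}]$. We use the notation
$$\{i\}=v^i-v^{-i}, \quad [i]=\frac{\{i\}}{\{1\}}, \quad
\{i\}!=\{1\}\cdots\{i\}, \quad \qb{i}{j}=\frac{\{i\}!}{\{j\}!\,\{i-j\}!}.$$
Let $V_i$ be the irreducible $(i+1)$-dimensional representation of
$U_q(sl_2)$. It is a polynomial in $V_1$, by the rule $V_1V_i=V_{i+1}+V_{i-1}$.
We write $J_K(V_i)$ for the unnormalized invariant of a framed knot $K$, and
extend it linearly to $\Q(v)[V_1]$. Knots carry the zero framing unless stated
otherwise; then $J_K(V_{N-1})=[N]J_N(K)$. Raising the framing by one multiplies
$J_K(V_{2m})$ by $q^{m(m+1)}$. We measure the distance of a knot $K$ with
framing $s$ from the unknot $U$ by the sequence
$d(K,s) \in \Lambda^{\mathbb N}$ with entries
$$d(K,s)_m=q^{sm(m+1)}J_K(V_{2m})-[2m+1], \qquad m \geqslant 0,$$
and abbreviate $d(K)=d(K,0)$. We shall use two standard facts.

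\begin{enumerate}
\item[(a)] $d(K \# K')_m=d(K)_m+d(K')_m+d(K)_m\,d(K')_m/[2m+1]$.
\item[(b)] Let $K$ lie in an unknotted solid torus, with winding number zero,
and let $K(W)$ be its untwisted satellite with companion $W$. Then
$J_{K(W)}(V_i)-J_K(V_i)$ is a finite linear combination of the $d(W)_m$, with
coefficients in $\Z[q^{\pm 1/4}]$. Indeed, the $V_j$ form an integral basis of
the Kauffman bracket skein module of the solid torus, and only even $j$ occur.
\end{enumerate}

Let $B_1 \cup B_2$ be the Bing double of the core of a solid torus. The
component $B_2$ bounds a disc in the solid torus which meets $B_1$ twice.
Performing $p \in \Z$ left-handed full twists along this disc turns $B_1$ into a
Whitehead pattern whose clasp has $2|p|$ crossings of the same sign as $p$. We
denote by $D_p(K,s)$ the satellite with this pattern and with companion $K$,
framed by $s$, and put $D_p(K)=D_p(K,0)$. Note that $D_0(K,s)$ and $D_p(U)$ are
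trivial knots.

From now on we fix a natural number $R$ and put
$$f=q^R-1.$$
Up to units, $f$ and the quantum integers $[N]$ are monic polynomials in $v$
with simple roots. In particular, divisibility by $f^k$ in $\Lambda$ can be
tested at the roots of $f$.

\begin{lemma} For every $p$ there is a matrix $T_p$ over $\Lambda$, with
finitely many non-zero entries in each row, such that
$$d(D_p(K,s))=T_p\,d(K,s)$$
for all $K$ and $s$. Modulo $f$ we have $T_{-R} \equiv -T_R$, and the image of
$T_R$ in $(\Lambda/f)^{\mathbb N}$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
Put $\lambda_m=v^{2m+1}+v^{-2m-1}$. A circle coloured by $V_1$ which surrounds a
strand coloured by $V_{2m}$ acts as multiplication by $\lambda_m$. Let
$$P_k=\prod_{i=0}^{k-1}(V_1-\lambda_i), \qquad
S_k=\prod_{i=1}^{k}\bigl(V_1^2-(v^i+v^{-i})^2\bigr).$$
The following facts are due to K.~Habiro (\cite{Ha}, sections 6, 8, 9 and 14;
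see also~\cite{Ma}).
\begin{enumerate}
\item[(i)] $V_i=\sum_{k=0}^i \qb{i+k+1}{2k+1}P_k$.
\item[(ii)] The Hopf link coloured by $P_j$ and $S_k$ has the invariant
$\{2k+1\}!/\{1\}$ if $j=k$, and $0$ otherwise.
\item[(iii)] The Borromean rings coloured by $P_i$, $P_j$, $P_k$ have the
invariant $(-1)^k(\{k\}!)^2\{2k+1\}!/\{1\}$ if $i=j=k$, and $0$ otherwise.
\item[(iv)] The series $\omega_p=\sum_k c_{p,k}P_k$ which takes the value
$q^{-pm(m+1)}$ at $V_1=\lambda_m$, for all $m$, satisfies
$\{k\}!\,c_{p,k} \in \Lambda$.
\end{enumerate}

By (ii), an element of the skein algebra of the solid torus is determined by its
Hopf pairings with the $P_k$. Hence (iii) says that $B_1 \cup B_2$, coloured by
$P_j$ and $P_k$, equals $(-1)^k(\{k\}!)^2S_k$ if $j=k$, and $0$ otherwise. The
two strands of $B_1$ which pass through $B_2$ carry even colours only, so
colouring $B_2$ by $\omega_p$ has the same effect as $p$ left-handed twists.
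With $w_{p,k}=(\{k\}!)^2c_{p,k} \in \Lambda$, we obtain from (i)
$$J_{D_p(K,s)}(V_{2m})=\sum_{k=0}^{2m}(-1)^k\qb{2m+k+1}{2k+1}\,w_{p,k}\,
J_{(K,s)}(S_k).$$
The term $k=0$ equals $[2m+1]$. For $k \geqslant 1$ we have $J_U(S_k)=0$, and
the $q$-binomial theorem gives
$S_k=\sum_{j=0}^k(-1)^{k-j}\qb{2k+1}{k-j}V_{2j}$. Therefore the first statement
holds, with
$$(T_p)_{m,j}=(-1)^j\sum_{k=\max(1,j)}^{2m}
\qb{2m+k+1}{2k+1}\,w_{p,k}\,\qb{2k+1}{k-j}.$$

By (iv), $w_{p,k}$ is divisible by $\{k\}!$, hence by $f$ if $k \geqslant R$. So
the image of $T_R$ modulo $f$ lies in the span of the $R-1$ sequences
$\bigl(\qb{2m+k+1}{2k+1}\bigr)_m$, $1 \leqslant k<R$, where the binomial
coefficient is read as $0$ for $k>2m$. The ring $\Lambda/f$ has finite rank over
$\Z$, which proves the last statement.

It remains to show that $w_{R,k}+w_{-R,k}$ vanishes at every root $v_0$ of $f$,
for $k \geqslant 1$. Let $r$ be the order of $v_0^2$; it divides $R$. If
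$k \geqslant r$, then $\{k\}!$ vanishes at $v_0$ and we are done. Suppose $k<r$.
The coefficients $c_{p,k}$ are divided differences, and the $k$-th divided
difference of a constant is zero. Since
$\lambda_m-\lambda_j=\{m-j\}\{m+j+1\}$, we get
$$c_{R,k}+c_{-R,k}=\sum_{m=0}^k
\frac{q^{Rm(m+1)}+q^{-Rm(m+1)}-2}
{\prod_{0 \leqslant j \leqslant k,\ j \neq m}\{m-j\}\{m+j+1\}}.$$
Each numerator vanishes at least to second order at $v_0$. In the denominators
we have $0<|m-j|<r$ and $0<m+j+1<2r$. Thus only a factor with $m+j+1=r$ can
vanish, and each denominator has at most a simple zero. So the sum vanishes
at~$v_0$.
\end{proof}

Next we control the Thurston--Bennequin number. Recall that
$\TB(K \# K') \geqslant \TB(K)+\TB(K')+1$. The case $p=1$ of the second
statement below goes back to Rudolph (\cite{Ru3}).

\begin{lemma} For all $p,t \in \Z$ there is a constant $c(p,t)$ such that
$\TB(K)-s \geqslant t$ implies $\TB(D_p(K,s)) \geqslant c(p,t)$. For $p>0$ we
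may take $c(p,0)=1$.
\end{lemma}

\begin{proof}
By stabilizing, we find a Legendrian representative of $K$ with $\tb=s+t$. Its
standard neighbourhood is contactomorphic to $J^1(S^1)$, and $D_p(K,s)$
corresponds to a pattern in $J^1(S^1)$ which depends on $p$ and $t$ only. Choose
a Legendrian representative of this pattern once and for all. Since the winding
number is zero, the resulting Legendrian satellite has the same $\tb$ as the
pattern (\cite{Ng}). This gives $c(p,t)$.

For $t=0$ and $p>0$, take two vertically shifted copies of a front of $K$ with
$\tb=s$, and orient them oppositely. This link has $\tb=0$. Along a short
segment, replace the two strands by a vertical column of $2p$ crossings, in
which consecutive crossings are joined by one left cusp and one right cusp. The
result is a front of $D_p(K,s)$. The new crossings are positive and there are
$2(2p-1)$ new cusps, so $\tb=1$.
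\end{proof}

We say that a knot $K$ has \emph{level} $k$ if all entries of $d(K)$ are
divisible by $f^k$. By lemma~1, the doubles $D_p(K)$ then have level $k$ as
well.

\begin{proposition} For every $k$ there is a knot of level $k$ with
$\TB \geqslant 0$.
\end{proposition}

\begin{proof}
In the first step, we construct such a knot for $k=2$. Let $T$ be the reduction
of $T_R$ modulo $f$. If $K$ has level one and $j \in \Z$, then
$$q^{jRm(m+1)} \equiv 1+jm(m+1)f \pmod{f^2}.$$
Hence $d(K,jR)$ is divisible by $f$, and its leading term
$\delta(K,jR)=d(K,jR)/f \in (\Lambda/f)^{\mathbb N}$ satisfies
$$\delta(K,jR)=\delta(K,0)+j\nu, \qquad \text{where } \nu_m=m(m+1)[2m+1].$$
By lemma~1, for $\varepsilon=\pm 1$ the knot $D_{\varepsilon R}(K,jR)$ has level
one, and
\begin{equation}
\delta\bigl(D_{\varepsilon R}(K,jR),0\bigr)
=\varepsilon\,T\bigl(\delta(K,0)+j\nu\bigr). \tag{$*$}
\end{equation}
The vectors $T\nu$, $T^2\nu$, $\ldots$ lie in a finitely generated abelian
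group. So there is a relation
$$\sum_{i=a}^b e_i\,T^i\nu=0, \qquad 1 \leqslant a \leqslant b, \quad
e_i \in \Z, \quad e_a<0.$$
Choose signs $\varepsilon_{a+1},\ldots,\varepsilon_b$, one after the other, so
that $-\varepsilon_{a+1}\cdots\varepsilon_i\,|e_i|=e_i$ for $a<i \leqslant b$.
For a natural number $t$, define knots $K_b,\ldots,K_0$ by $K_b=U$ and
\begin{align*}
K_{i-1}&=D_{\varepsilon_iR}(K_i,-t|e_i|R) && \text{for } a<i \leqslant b,\\
K_{a-1}&=D_R(K_a,-t|e_a|R), &&\\
K_{i-1}&=D_R(K_i) && \text{for } 1 \leqslant i<a.
\end{align*}
Repeated use of $(*)$ gives $\delta(K_0,0)=t\sum_{i=a}^b e_iT^i\nu=0$. Thus
$K_0$ has level two, for every $t$.

All the framings used here are non-positive. Applying lemma~2 to the first $b-a$
doublings, we therefore get a lower bound for $\TB(K_a)$ which does not depend
on $t$. For large $t$ we have $\TB(K_a)+t|e_a|R \geqslant 0$. The remaining $a$
doublings have positive clasps, so $\TB(K_0) \geqslant 1$ by lemma~2.

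In the second step, we pass from level $k \geqslant 2$ to level $k+1$. For a
knot $K$ of level $k$, let $\delta_k(K)$ be the class of $d(K)/f^k$ modulo $f$.
If $K$ and $K'$ have level $k$, the last term in (a) is an element of $\Lambda$
which vanishes to order at least $2k-1 \geqslant k+1$ at each root of $f$,
because $[2m+1]$ has simple roots. Hence $K \# K'$ has level $k$, and
$\delta_k$ is additive under connected sums. By lemma~1,
$\delta_k(D_{\pm R}(K))=\pm T\delta_k(K)$.

Now let $K$ have level $k$ and $\TB(K) \geqslant 0$. Writing $lK$ for the
connected sum of $l$ copies of $K$, we put
$$K'=l\,D_R(K)\ \#\ D_{-R}(lK).$$
Then $\delta_k(K')=l\,T\delta_k(K)-T\bigl(l\,\delta_k(K)\bigr)=0$, so $K'$ has
level $k+1$. As $\TB(lK) \geqslant 0$, lemma~2 gives
$\TB(K') \geqslant 2l+c(-R,0)$. This is non-negative for large $l$.
\end{proof}

\begin{proof}[Proof of theorem~1]
Let $F$ be a Seifert surface for $K$, of any genus $g$. If $g=0$ we take $Q=U$,
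so assume $g \geqslant 1$. In a complex ribbon fusion category, the twist has
finite order (Vafa's theorem, see~\cite{Et}). Choose $R$ divisible by $n!$ and
by the orders of the twists of the given categories. Let $k>n$ be a number to be
specified below, take a knot $W_0$ of level $k$ with $\TB(W_0) \geqslant 0$, and
put
$$W=D_1^{\,n+1}\bigl(D_R(W_0)\bigr).$$
By lemmas~1 and~2, $W$ has level $k$ and admits a Legendrian representative with
$\tb=0$.

The surface $F$ is a regular neighbourhood of a graph. After an isotopy, this
graph is Legendrian and $F$ is positively tangent to the contact structure at
the vertices. Then $F$ differs from the ribbon of the Legendrian graph by some
number of full twists along each edge. A zigzag in an edge adds a left-handed
full twist to the ribbon. A connected sum of the edge with the Legendrian knot
$W$ ties $W$ into the corresponding band, with zero framing, and adds a
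right-handed full twist. Using these two operations, we find a Legendrian graph
whose ribbon $F'$ is obtained from $F$ by tying some copies of $W$ into the
bands, with zero framing. By a theorem of Baader and M.~Ishikawa (\cite{BI}),
ribbons of Legendrian graphs are quasipositive. Hence $Q=\partial F'$ is
strongly quasipositive, and its genus is $g$ by Bennequin's inequality.

Tying one copy of $W$ into a band is a satellite operation as in (b), the solid
torus being the complement of a meridian of the band. We check that each such
operation $K \mapsto K(W)$ preserves the invariants in (1), (3), (4) and (5),
and then deduce (2).

By (b), $[N]\bigl(J_N(K(W))-J_N(K)\bigr)$ is divisible by $f^k$. Since $[N]$ has
simple roots, we get
\begin{equation}
J_N(Q) \equiv J_N(K) \pmod{f^{k-1}} \quad \text{for all } N. \tag{$**$}
\end{equation}
This implies (1), because $(q;q)_n$ divides $f^n$.

The clasps of the $n+2$ doublings which lead from $W_0$ to $W$ are undone by
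twisting along $n+2$ disjoint discs. Their boundaries have linking number zero
with $W$, so these twists preserve zero framings. Undoing any non-empty set of
the clasps turns $W$ into the unknot, and thus $K(W)$ into $K$. A full twist can
be removed by crossing changes. Using the $n+1$ outer clasps, we obtain $n+1$
disjoint sets of crossings in a diagram of $K(W)$, such that changing any
non-empty family of them yields $K$. In other words, the two knots are
$(n+1)$-similar in the sense of Y.~Ohyama (\cite{Oh}). An invariant of order at
most $n$ has vanishing alternating sum over all these families, which
proves~(3). The innermost clasp is undone by $R$ full twists on a bundle of
parallel strands. They act as the identity in each of the given categories,
which proves~(5).

The Seifert matrix is not affected by tying a knot into a band with zero
framing. The knot $W$ is an untwisted double, so it has trivial Alexander
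polynomial and is topologically slice (\cite{FQ}). Hence $K(W)$ is topologically
concordant to $K$. This proves~(4).

For (2), recall Habiro's expansion (\cite{Ha})
$$J_N(K)=\sum_{j=0}^{N-1}C_j(K)\prod_{i=1}^j(q^N+q^{-N}-q^i-q^{-i}),
\qquad C_j(K) \in \Z[q^{\pm 1}].$$
This is a triangular system, so $C_j$ is a linear combination of
$J_1,\ldots,J_{j+1}$ with coefficients in $\Q(q)$ independent of the knot. By
$(**)$, we can choose $k$, depending on $n$ and $g$ only, such that $C_j(Q)$ and
$C_j(K)$ agree at all roots of unity of order at most $n$, for all $j<gn$. Let
$\zeta$ be a root of unity of order $r$, with $2 \leqslant r \leqslant n$. By a
theorem of S.~Willetts (\cite{Wi}, see also~\cite{BH}), the corresponding ADO
invariant, with its variable suitably normalized, satisfies
$$\ADO_r(K)(x)=\Delta_K(x^r)\sum_{j \geqslant 0}C_j(K)(\zeta)
\prod_{i=1}^j(x+x^{-1}-\zeta^i-\zeta^{-i})$$
in the $(x^r-1)$-adic completion of $\C[x^{\pm 1}]$. Here $\Delta_K$ is the
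symmetrized Alexander polynomial, which equals $\Delta_Q$ by (4). The terms with
$j \geqslant gr$ are divisible by $(x^r-1)^{2g}$, and hence so is
$\ADO_r(Q)-\ADO_r(K)$. On the other hand, both polynomials are symmetric under
$x \mapsto x^{-1}$ by the formula above, and both have span at most $2g(r-1)$ by
the genus bound of D.~L\'opez-Neumann and R.~van der Veen (\cite{LV}). So their
difference is zero.
\end{proof}

\begin{proof}[Proof of theorem~2]
The knot $K$ arises from a trivial link with $b+1$ components by attaching $b$
bands. Realize the trivial link as a split union of Legendrian unknots with
$\tb=-1$, and the cores of the bands as Legendrian arcs. Legendrian ambient
surgery along these arcs (\cite{DR}) produces a Legendrian knot, together with
an exact Lagrangian cobordism to it from the trivial link, with one saddle for
each arc. An arc can leave the link to either side within the contact plane, and
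the two choices at one end give bands which differ by a half twist. So we can
arrange that the bands of the surgery differ from the given ones by full twists.

As in the proof of theorem~1, we correct these twists by adding zigzags and
copies of $W$ to the arcs. The resulting Legendrian knot $Q$ is obtained from
$K$ by tying copies of $W$ into the bands, with zero framing. Capping off the
trivial link, we see that $Q$ bounds an exact Lagrangian disc. It follows that
$Q$ is quasipositive (see~\cite{HS}). Being slice, it bounds a complex disc
(\cite{Ru2}), since complex curves realize the slice genus (\cite{KM}).

The meridians of the bands have linking number zero with $K$, so $K$ has a
Seifert surface disjoint from them. Its image is a Seifert surface for $Q$ with
the same Seifert matrix, and its genus $g$ does not depend on $W$. With this
value of $g$, properties (1)--(5) follow as before.
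\end{proof}

\begin{remarks}\quad
\begin{enumerate}
\item For $K=U$, theorem~1 yields strongly quasipositive knots of every genus
all of whose coloured Jones polynomials are congruent to $1$ modulo $(q;q)_n$.
For the ordinary Jones polynomial modulo integers, compare~\cite{EF}.

\item The HOMFLY polynomial cannot be added to the list in theorem~1, not even
its lowest coefficient in $z$. By Morton's inequality (\cite{Mo}), the HOMFLY
polynomial of a quasipositive knot contains no negative powers of the other
variable, whereas that coefficient of the negative trefoil does.

\item Statement (1) is a congruence, and we have not been able to replace it by
an equality. Our method does not decide whether every Jones polynomial belongs
to a quasipositive knot. For Lie algebras of higher rank we only obtain
statement (5). There the Jordan blocks of the twist are larger, and the argument
for the congruence $T_{-R} \equiv -T_R$ in lemma~1 breaks down.
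\end{enumerate}
\end{remarks}

\end{document}
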